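\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{definition}[claim]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Kdb}{\mathbb{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Maximal orderings on C*-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal orderings on an arbitrary selfadjoint ternary
ring of operators: they correspond bijectively to the selfadjoint
unitaries in the center of its injective envelope. This settles a problem
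of Blecher and Werner. For separable ternary rings without involution we
determine exactly when the analogous description holds. It fails in a
strong sense for every simple separable nonelementary C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW} Blecher and Werner began the study of positive cones on
C*-bimodules with involution, or equivalently on selfadjoint ternary rings
of operators ($*$-TRO's). They showed that the `natural' cones on such a
space $Z$ correspond to the selfadjoint open central tripotents in $Z''$,
and that every ordering on $Z$ is majorized by a maximal one, which is
natural. For weak* closed $Z$ they found all the maximal orderings. These
correspond to the selfadjoint unitaries in the center of $Z$, and $Z$ is
maximally ordered just when it is the direct sum of a W*-algebra and an
unorderable space. For norm closed $Z$ they left the problem open, and
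suggested a criterion involving boundaries of open projections. Blecher
and Neal \cite[Theorem 4.11]{BN} proved that this criterion is correct for
the `completely orderable' $*$-TRO's, and for no others. They also
extended the theory of natural cones to TRO's without involution.

Here we solve the problem for every $*$-TRO, and then determine how much
of the solution survives without the involution. The examples closing
\cite[Section 6]{BW} show that the second dual is too large for this
purpose. We use the injective envelope $I(Z)$ instead, and Section
\ref{env} collects what we need about it. In Section \ref{sup} we attach a
tripotent in $I(Z)$ to each natural cone, and describe the maximal cones
on any TRO by a self-duality condition. In Section \ref{star} we prove
that {\em every $*$-TRO has the same maximal orderings as its injective
envelope}, and that these correspond to the selfadjoint unitaries in the
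center of $I(Z)$ (Theorem \ref{class}). We deduce a structure theorem for
maximally ordered $*$-TRO's, and a corrected boundary criterion which
needs no hypothesis (Theorem \ref{char}).

One would like the same theorem for all TRO's, with the extreme points of
$\Ball(I(Z))$ replacing the central unitaries. This is false, and in
Sections \ref{tame} and \ref{wild} we find its exact range of validity
among separable TRO's. It holds as it stands if and only if each nonzero
ideal contains an elementary ideal (Theorem \ref{verb}). Its more useful
half, that maximal orderings extend uniquely to $I(Z)$, holds if and only
if each nonzero ideal contains a nonzero ideal which is elementary or of
bounded rank (Theorem \ref{dich}). In that case we again classify the
maximal orderings. In every other case there is a maximal cone with unit
vectors as nearly orthogonal to it as one likes. The last section has
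some examples, one of which shows that separability is needed for these
two equivalences.

Let us fix our terminology, which is mostly that of \cite{BW,BN}. Second
duals are written $X''$, and a product of subspaces means the closed span
of the products. A {\em TRO} is a closed subspace $Z$ of a C*-algebra with
$ZZ^*Z\subset Z$, and it is a {\em $*$-TRO} if also $Z^*=Z$. A {\em
ternary morphism} is a linear map preserving $xy^*z$. It induces
$*$-homomorphisms on $ZZ^*$ and $Z^*Z$, which are 1-1 if it is. An {\em
ideal} of a TRO is a closed $(ZZ^*)$-$(Z^*Z)$-subbimodule, and ideals of
C*-algebras are closed and two-sided. The {\em center} $\cZ(Z)$ of a
$*$-TRO is the set of its elements commuting with $Z^2$, or equivalently
with $Z$ \cite[Lemma 2.3]{BW}. A {\em selfadjoint unitary} of $\cZ(Z)$ is
a selfadjoint $w\in\cZ(Z)$ with $w^2z=z$ for all $z\in\cZ(Z)$; so $0$
qualifies if $\cZ(Z)=(0)$.

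An {\em ordering} on a TRO $Z$ is the family of cones in the spaces
$M_n(Z)$ obtained by pulling back the positive cones along a complete
isometry $T$ from $Z$ into a C*-algebra. It is {\em natural} if $T$ can be
taken to be a ternary morphism. Orderings are compared by inclusion. (In
\cite{BN} subcones of these are admitted too, which does not affect the
maximal ones.) If $Z$ is a $*$-TRO and $T$ is required to be selfadjoint,
we speak of {\em $*$-orderings}. These are the orderings of \cite{BW}, and
the ones meant above whenever $Z$ had an involution. A {\em natural} or
{\em maximal cone} is the cone in $Z$ of a natural or maximal ordering,
and similarly for {\em $*$-cones}. A $*$-TRO is {\em unorderable} if its
only $*$-ordering is the trivial one. For a tripotent $w=ww^*w$ in a TRO
$E$ we put
$$\fc_w=\{x\in E : w^*x=|x|\}.$$
Expanding $|x-w|x||^2$ shows that $x=w|x|$ for $x\in\fc_w$. Thus $\fc_w$
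is the positive cone of the Peirce 2-space of $w$, as in \cite{BW,BN}. We
write $w\leq v$ if $wv^*w=w$.

\begin{proposition}[\cite{BW,BN}] \label{back} \
\begin{itemize}
\item[(1)] If $Z$ is a TRO in a C*-algebra, then $Z_+$ is the positive
cone of a C*-subalgebra $J(Z)\subset Z\cap ZZ^*\cap Z^*Z$. Positive
ternary morphisms between TRO's are completely positive.
\item[(2)] If $w,v$ are tripotents in a TRO $E$, then $\fc_w$ is a natural
cone on $E$, and $w\leq v$ if and only if $\fc_w\subset\fc_v$.
\item[(3)] Every $*$-ordering on a $*$-TRO is majorized by a maximal one,
and maximal $*$-orderings are natural.
\item[(4)] A $*$-TRO is unorderable if and only if it has no nonzero {\em
C*-ideal}, that is, no nonzero selfadjoint ideal which is ternary
$*$-isomorphic to a C*-algebra.
\end{itemize}
\end{proposition}

For (1) and (2) see \cite[2.1--2.4 and 2.7]{BN}, and for (3) and (4) see
\cite[5.3, 5.4 and 5.7]{BW}. By (1), natural orderings are determined by,
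and may be compared through, their cones in $Z$.

Several of our tools are borrowed. Passing from tripotents to
`antisymmetric' projections is a device of \cite{BW,BN}, and the first
half of Section \ref{sup} moves the calculus of tripotents in
\cite[Section 3]{BN} from $Z''$ to $I(Z)$. The relation $y^*x=|y||x|$ used
there is known from the case of equality in the operator triangle
inequality \cite{AH,AR}. The link between regular ideals and the center of
an injective envelope is Hamana's \cite{Ham2}. Extreme points of injective
operator spaces were studied by Kaneda \cite{Kan}, and local multipliers
inside injective envelopes by Frank and Paulsen \cite{FP}. The condition
in Theorem \ref{verb} appears, for a different question, in \cite{AF}.
Finally, our main construction (Proposition \ref{key}) is in the spirit of
the nonregular open projections found by Akemann and Eilers \cite{AE} in
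certain stable C*-algebras; see also \cite{AB,Bice}. We need an orthogonal
pair of such projections, and we need it in every separable C*-algebra
where there is no evident obstruction.

\section{Injective envelopes of TRO's} \label{env}

From now on $Z$ is a nonzero TRO, $\cS(Z)$ is its Paulsen operator system,
and $N$ is the injective envelope of $\cS(Z)$. The following facts are
standard. See \cite{Ham1,BP} and \cite[Sections 4.2, 4.4 and 8.3]{BLM},
and also \cite{SW} for (4).

\begin{proposition} \label{inj} \
\begin{itemize}
\item[(1)] $N$ is a unital injective C*-algebra. The diagonal idempotents
of $\cS(Z)$ are projections $P,Q\in N$ with sum $1$, and $E=PNQ$ is the
injective envelope $I(Z)$.
\item[(2)] $Z$ is a subTRO of $E$, and the C*-algebra $L$ which it
generates in $N$ is its linking algebra. If $a\in N$ and $La=0$, then
$a=0$.
\item[(3)] A unital completely positive map $N\to N$ fixing $\cS(Z)$ is
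the identity {\rm (rigidity)}. A unital completely positive map on $N$ is
completely isometric if it is so on $\cS(Z)$ {\rm (essentiality)}.
\item[(4)] $N$ is monotone complete, and hence is an AW*-algebra. For a
bounded increasing net $(g_t)$ in $N_+$ and $b\in N$ we have
$b^*(\sup g_t)b=\sup b^*g_tb$.
\end{itemize}
\end{proposition}

We keep this notation throughout, and let $\theta$ be conjugation by
$P-Q$. The map $K\mapsto K\cap Z=PKQ$ is a bijection from the ideals of
$L$ onto those of $Z$, and $K$ is the linking algebra of $K\cap Z$.

By (4), a selfadjoint subset $S$ of $N$ has a {\em support} $[S]$. This is
the projection such that, for $a\in N$, we have $Sa=0$ if and only if
$[S]a=0$. It is the least projection acting as an identity on $S$. Two
such sets are orthogonal if and only if their supports are, and supports
are respected by automorphisms of $N$.

Suppose now that $Z$ is a $*$-TRO. Conjugation by
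$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ preserves
$\cS(Z)$, and so extends uniquely to a $*$-automorphism $\sigma$ of $N$ of
period 2. Since $\sigma(P)=Q$, it commutes with $\theta$. Let $B$ be the
fixed point algebra of $\sigma$, and let $B_0$ and $B_1$ be the $1$ and
$-1$ eigenspaces of $\theta$ in $B$. Applying $x\mapsto x+\sigma(x)$ to
each of the four corners of $N$ gives a $*$-isomorphism
\begin{equation} \label{NB}
N\;\cong\;\begin{bmatrix}B_0&B_1\\B_1&B_0\end{bmatrix}\subset M_2(B).
\end{equation}
This identifies $E$ with the $*$-TRO $B_1$, by a map which is selfadjoint
on $Z$. When discussing $*$-TRO's we always make this identification. Then
$Z\cap Z^2=(0)$, and $A=Z+Z^2$ is a C*-subalgebra of $B$, on which
$\theta$ is the automorphism used in \cite[Proposition 4.18]{BW}. Supports
of subsets of $B$ are fixed by $\sigma$, and so lie in $B$. Also $[A]=1$,
since $A$ contains an approximate identity for $L$.

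\begin{lemma} \label{BIA}
If $Z$ is a $*$-TRO, then $B$ is an injective envelope of $A+\Cdb1$.
\end{lemma}

\begin{proof}
As the range of the conditional expectation $\frac12({\rm Id}+\sigma)$,
the algebra $B$ is injective. So it suffices to check rigidity. Let
$\varphi:B\to B$ be a unital completely positive map fixing $A$, and put
$\psi=\frac12(\varphi+\theta\varphi\theta)$. Since $\psi$ commutes with
$\theta$, its amplification to $M_2(B)$ preserves the copy (\ref{NB}) of
$N$, and it fixes $\cS(Z)$. Hence $\psi={\rm Id}$. As unitaries are
extreme points of $\Ball(B)$, it follows that $\varphi$ fixes every
unitary.
\end{proof}

The next lemma is essentially in \cite{Ham2}.

\begin{lemma} \label{cent}
Let $(C,C_1,M)$ be $(L,L+\Cdb P+\Cdb Q,N)$ or, if $Z$ is a $*$-TRO,
$(A,A+\Cdb1,B)$.
\begin{itemize}
\item[(1)] An element of $M$ commuting with $C_1$ is central in $M$. In
particular, the support of an ideal of $C$ is central in $M$.
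\item[(2)] Each central projection $p\in M$ is the support of $C\cap pM$.
In particular, essential ideals of $C$ have support $1$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $M$ is an injective envelope of $C_1$.

(1) \ By rigidity, every unitary in the relative commutant of $C_1$ is
central. An ideal of $C$ is invariant under conjugation by the unitaries
of $C_1$, and hence so is its support.

(2) \ The central projection $r=p-[C\cap pM]$ satisfies $C\cap rM=(0)$. So
$C_1\cap rM$ annihilates $C$, and is zero because $[C]=1$. Thus
$a\mapsto(1-r)a$ is faithful on $C_1$, and by essentiality it is faithful
on $M$. Hence $r=0$. For the last assertion take $p$ to be the complement
of the support of the ideal.
\end{proof}

\section{Cones and their support tripotents} \label{sup}

No involution is assumed in this section, and $E=PNQ$.

\begin{definition}
Elements $x,y$ of a TRO are {\em compatible} if $y^*x=|y||x|$. A subset is
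compatible if any two of its elements are. For $S\subset Z$, we let
$S^\sharp$ be the set of $x\in Z$ which are compatible with every element
of $S$.
\end{definition}

This relation is reflexive and symmetric, and ternary morphisms preserve
it. Any two positive operators are compatible, so natural cones are
compatible sets. Orthogonal elements (those with $y^*x=0$ and $yx^*=0$)
are compatible, whereas $x$ and $-x$ are compatible only if $x=0$. For
$x\in E$ put
$$\hat x=(x+x^*)_+=\tfrac12\,(|x^*|+x+x^*+|x|),
\qquad\text{so that}\qquad x=2P\hat xQ.$$

\begin{lemma} \label{hat} \
\begin{itemize}
\item[(1)] The map $x\mapsto\hat x$ is a bijection from $E$ onto
$\{d\in N_+:d\,\theta(d)=0\}$. We have $x\in Z$ if and only if
$\hat x\in L$, and $x$ is a tripotent if and only if $\hat x$ is a
projection.
\item[(2)] Elements $x,y\in E$ are compatible if and only if
$\hat y\,\theta(\hat x)=0$.
\item[(3)] If $w\in E$ is a tripotent, then $x\in\fc_w$ if and only if
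$\hat w\hat x=\hat x$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ The elements $h=x+x^*$ are exactly the selfadjoint $h\in N$ with
$\theta(h)=-h$, and they satisfy $\theta(h_+)=h_-$. Conversely, if
$d\geq0$ and $d\,\theta(d)=0$ then $d=(d-\theta(d))_+$. Also $x$ is a
tripotent if and only if $h^3=h$. The rest is clear.

(2) \ Put $a=y+|y|$ and $b=|x|-x$. Then $aa^*=2\hat y^2$ and
$bb^*=2\theta(\hat x)^2$. So $\hat y\,\theta(\hat x)=0$ if and only if
$a^*b=0$. But $a^*b=|y||x|-y^*x$.

(3) \ Let $h=x+x^*$ and $k=w+w^*=\hat w-\theta(\hat w)$. If $x\in\fc_w$
then $kh=w|x|w^*+|x|=|h|$. Thus $kh_+=h_+$, and
$\hat wh_+=\frac12(k^2+k)h_+=h_+$. Conversely, if $\hat wh_+=h_+$ then
$\theta(\hat w)h_-=h_-$, so that $kh=|h|$. Compressing by $Q$ gives
$w^*x=|x|$.
\end{proof}

\begin{lemma} \label{supp}
If $S\subset E$ is compatible, then there is a least tripotent $w\in E$
with $S\subset\fc_w$. It is given by $\hat w=[\{\hat x:x\in S\}]$.
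\end{lemma}

\begin{proof}
By Lemma \ref{hat} (2) this support is orthogonal to its image under
$\theta$. Now use parts (1) and (3) of that lemma, and Proposition
\ref{back} (2).
\end{proof}

We call this $w$ the {\em support tripotent} of $S$ in $E$, and denote it
by $s(S)$.

\begin{proposition} \label{polar}
A subset $\fc$ of a TRO $Z$ is a maximal cone if and only if
$\fc=\fc^\sharp$. In this case $\fc=Z\cap\fc_{s(\fc)}$. Every compatible
subset of $Z$ lies in a maximal cone.
\end{proposition}

\begin{proof}
Natural cones are compatible, and a compatible $S\subset Z$ lies in the
natural cone $Z\cap\fc_{s(S)}$. So the maximal natural cones are the
maximal compatible sets, that is, the sets with $\fc=\fc^\sharp$. By
Zorn's lemma each compatible set lies in one of these.

It remains to recall from \cite[Section 4]{BN} why every ordering is
majorized by a natural one. Let $T$ be a complete isometry from $Z$ into a
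C*-algebra, and let $W$ be the TRO generated by $T(Z)$. Since $Z$ is its
own ternary envelope, there is a ternary morphism $\pi:W\to Z$ with
$\pi T={\rm Id}$. The compatible set $\pi(W_+)$ lies in a natural cone.
For the corresponding natural ordering $\pi$ is completely positive, by
Proposition \ref{back} (1). So this ordering majorizes the one given by
$T$.
\end{proof}

The extreme points of $\Ball(E)$ are the tripotents $w$ such that
$(P-ww^*)E(Q-w^*w)=(0)$ (see \cite{Har}). We call them simply {\em
extreme}.

\begin{corollary} \label{maxE}
The maximal cones on $E$ are the cones $\fc_w$ with $w$ extreme. A
compatible set $S\subset E$ lies in exactly one of them if and only if
$s(S)$ is extreme.
\end{corollary}

\begin{proof}
The maximal cones on $E$ are its maximal compatible subsets, and by Lemma
\ref{supp} each has the form $\fc_w$. If $w$ is extreme and $w\leq v$,
then $v-w\in(P-ww^*)E(Q-w^*w)$, and so $v=w$. If $w$ is not extreme, take
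a nonzero $z$ in the latter space. Then $\fc_w\cup\{z\}$ and
$\fc_w\cup\{-z\}$ are compatible, and they lie in different maximal cones.
Both assertions follow.
\end{proof}

The extent to which $z\in Z$ fails to be orthogonal to a natural cone
$\fc$ is measured by
$$\Vert z\Vert_\fc=\sup\{\max(\Vert x^*z\Vert,\Vert zx^*\Vert):
x\in\fc,\ \Vert x\Vert\leq1\}.$$
This is a norm if $\fc$ is maximal, since $\Vert z\Vert_\fc=0$ gives
$\pm z\in\fc^\sharp=\fc$.

\begin{lemma} \label{norm}
If $\fc$ is a natural cone on $Z$ and $s(\fc)$ is extreme, then
$\Vert z\Vert_\fc=\Vert z\Vert$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $w=s(\fc)$. By Proposition \ref{back} (1), $\{|x^*|:x\in\fc\}$ is the
positive cone of a C*-subalgebra $G$ of $L$. If $a\in N$ and $Ga=0$, then
$\hat xPa=0$ for all $x\in\fc$, so that $\hat wPa=0$ and $w^*a=0$. Let $g$
be the supremum in $N$ of an increasing approximate identity $(x_tx_t^*)$
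for $G$, where the $x_t\in\fc$ are contractions. Proposition \ref{inj} (4)
gives $b^*(1-g)b=0$ for $b\in G$. Hence $w^*(1-g)=0$, and $ww^*\leq g$. It
follows that $z^*ww^*z\leq\sup_tz^*x_tx_t^*z$, and so
$\Vert w^*z\Vert\leq\Vert z\Vert_\fc$. Similarly
$\Vert zw^*\Vert\leq\Vert z\Vert_\fc$.

Let $r$ be the central cover of $Q-w^*w$ in $N$. Since $w$ is extreme,
$r(P-ww^*)=0$. Thus $z=rww^*z+(1-r)zw^*w$, and
$\Vert z\Vert\leq\max(\Vert w^*z\Vert,\Vert zw^*\Vert)$.
\end{proof}

\section{Maximal orderings on $*$-TRO's} \label{star}

In this section $Z$ is a $*$-TRO, and $Z\subset E\subset B$ and $A=Z+Z^2$
are as in Section \ref{env}. An ideal $K$ of $A$ is {\em antisymmetric} if
$K\theta(K)=(0)$, and a central projection $p$ is antisymmetric if
$p\,\theta(p)=0$. For an antisymmetric ideal $K$ let
$$\fd(K)=\{a-\theta(a):a\in K_+\}\subset Z.$$
We begin by restating the main correspondence of \cite{BW}.

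\begin{lemma} \label{ideal} \
\begin{itemize}
\item[(1)] The map $K\mapsto\fd(K)$ is an order isomorphism from the
antisymmetric ideals of $A$ onto the natural $*$-cones on $Z$. If $u$ is
the open tripotent of $\fd(K)$, then $\frac12(u^2+u)$ is the open
projection of $K$ in $A''$. For this cone $J(Z)\cong K$.
\item[(2)] If $p$ is an antisymmetric central projection in $B$ and
$w=p-\theta(p)$, then $Z\cap\fc_w=\fd(A\cap pB)$.
\end{itemize}
\end{lemma}

\begin{proof}
(2) \ If $x\in Z\cap\fc_w$ then $x=w|x|=a-\theta(a)$, where
$a=p|x|=x_+\in A$. Conversely, if $a\in(A\cap pB)_+$ and $x=a-\theta(a)$,
then $wx=a+\theta(a)=|x|$.

(1) \ By \cite[Theorem 4.16 and Proposition 4.18]{BW}, the natural
$*$-cones are the sets $Z\cap\fc_u$, where $u=p-\theta''(p)$ for an
antisymmetric open central projection $p\in A''$. The computation in (2)
shows that $Z\cap\fc_u=\fd(A\cap pA'')$. One recovers $K$ from
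$K_+=\{x_+:x\in\fd(K)\}$. Finally, $a\mapsto a-\theta(a)$ is a positive
ternary $*$-isomorphism of $K$ onto $J(Z)$, and so is a $*$-isomorphism
\cite[Corollary 4.3]{BW}.
\end{proof}

Part (1) holds equally for any $*$-subTRO $Y$ of $E$, with $Y+Y^2$ in
place of $A$. So $Y$ is unorderable if and only if $Y+Y^2$ has no nonzero
antisymmetric ideal.

\begin{lemma} \label{unit}
There is a central projection $e=\theta(e)$ in $B$ such that
$p+\theta(p)\leq e$ for every antisymmetric central projection $p\in B$,
with equality if and only if $p$ is maximal among such projections.
Maximal $p$ exist, and $p\mapsto p-\theta(p)$ is a bijection from them
onto the selfadjoint unitaries of $\cZ(E)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cent} (1), $\cZ(E)$ is the intersection of $E$ with the
center of $B$. So $p\mapsto p-\theta(p)$ is a bijection from the
antisymmetric central projections onto the selfadjoint tripotents of
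$\cZ(E)$, with inverse $w\mapsto\frac12(w^2+w)$.

The support of a chain of antisymmetric central projections is again one,
so there is a maximal one, $p_0$ say. Put $e=p_0+\theta(p_0)$. If
$r\leq1-e$ is a central projection, then $p_0+r(1-\theta(r))$ is
antisymmetric. Hence $r\leq\theta(r)$, and so $r=\theta(r)$. Since the
center of $B$ is generated by its projections, $\theta$ fixes the center
of $(1-e)B$. Therefore $(1-e)\cZ(E)=(0)$.

It follows that $p+\theta(p)=(p-\theta(p))^2\leq e$ for each antisymmetric
central $p$, and that equality forces $p$ to be maximal. If $p$ is
maximal, we get equality by exchanging the roles of $p$ and $p_0$. Lastly,
as $e$ is the square of an element of $\cZ(E)$ and acts as an identity on
$\cZ(E)$, a selfadjoint $w\in\cZ(E)$ is unitary there if and only if
$w^2=e$.
\end{proof}

\begin{theorem} \label{class}
Let $Z$ be any $*$-TRO. Then $w\mapsto Z\cap\fc_w$ is a bijection from the
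selfadjoint unitaries of $\cZ(I(Z))$ onto the maximal $*$-cones on $Z$.
Consequently, restriction is a bijection from the maximal $*$-orderings on
$I(Z)$ onto the maximal $*$-orderings on $Z$.
\end{theorem}

\begin{proof}
The maps $K\mapsto[K]$ and $p\mapsto A\cap pB$, between ideals of $A$ and
central projections of $B$, preserve order and antisymmetry. By Lemma
\ref{cent},
$$K\subset A\cap[K]B\qquad\text{and}\qquad[A\cap pB]=p.$$
Let $K$ be a maximal antisymmetric ideal, and let $p\geq[K]$ be
antisymmetric. Then $K=A\cap pB$, so that $p=[K]$. Thus $[K]$ is maximal
and $K=A\cap[K]B$. Next let $p$ be maximal, and let $K\supset A\cap pB$ be
antisymmetric. Then $[K]\geq p$, so that $[K]=p$ and $K=A\cap pB$. Hence
our two maps restrict to mutually inverse bijections between the maximal
objects. The first assertion now follows from Lemmas \ref{ideal} and
\ref{unit} and Proposition \ref{back} (3). For the second, apply the first
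also to $E$, which is its own injective envelope.
\end{proof}

The classification can be stated without mentioning $I(Z)$. An ideal of a
C*-algebra is {\em regular} if it is the annihilator of an ideal. Such
ideals correspond to the regular open subsets of the spectrum.

\begin{corollary} \label{count}
Give $Z$ any one maximal $*$-ordering. Then the maximal $*$-orderings on
$Z$ are in bijective correspondence with the regular ideals of the
C*-algebra $J(Z)$. If $Z$ is separable, their number is $2^n$ for some
$n\in\{0,1,2,\dots,\aleph_0\}$.
\end{corollary}

\begin{proof}
Let $p_0$ be the projection of the given ordering, so that
$J(Z)\cong K_0=A\cap p_0B$. By Lemma \ref{unit}, $p\mapsto pp_0$ is a
bijection from the maximal antisymmetric central projections onto the
central projections $r\leq p_0$, with inverse $r\mapsto r+\theta(p_0-r)$.
The annihilator in $K_0$ of an ideal $I\subset K_0$ is
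$A\cap(p_0-[I])B$. So by Lemma \ref{cent}, $r\mapsto A\cap rB$ is a
bijection onto the regular ideals of $K_0$. These form a complete Boolean
algebra, whose cardinality is a finite power of $2$ or at least
$2^{\aleph_0}$. A separable Banach space has at most $2^{\aleph_0}$ closed
subsets.
\end{proof}

Put $A_0=A\cap(1-e)B$ and $Z_0=Z\cap A_0$, and let $r_0\in A''$ be the
open projection of $A_0$. These objects are intrinsic:

\begin{lemma} \label{zzero}
$Z_0$ is the largest unorderable selfadjoint ideal of $Z$, and
$A_0=Z_0+Z_0^2$.
\end{lemma}

\begin{proof}
The map $Y\mapsto Y+Y^2$ is a bijection from the selfadjoint ideals of $Z$
onto the $\theta$-invariant ideals of $A$. (It is onto since any ideal $I$
of $Z^2$ equals $(IZ)(ZI)$.) An antisymmetric ideal has its support under
$e$, so $A_0$ contains no nonzero one. Let $I$ be a $\theta$-invariant
ideal not contained in $A_0$, and write $e=p+\theta(p)$ as in Lemma
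\ref{unit}. Then $p[I]\neq0$, and so $I(A\cap pB)$ is a nonzero
antisymmetric ideal in $I$.
\end{proof}

\begin{theorem} \label{char}
Let $\fc$ be a natural $*$-cone on a $*$-TRO $Z$, with open tripotent $u$.
The following are equivalent:
\begin{itemize}
\item[(i)] $\fc$ is a maximal $*$-cone.
\item[(ii)] There are a C*-algebra $C$ and an unorderable $*$-TRO $F$ such
that, up to ternary $*$-isomorphism,
$$C\oplus(0)\;\subset\;Z\;\subset\;M(C)\oplus^\infty F,$$
where $Z$ projects onto $F$, and $\fc=Z\cap(M(C)_+\oplus(0))$.
\item[(iii)] $1-u^2-r_0$ is contained in the boundary of
$\frac12(u^2+u)+r_0$. That is, every open central projection in $A''$
which is orthogonal to the latter projection is orthogonal to the former.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\fc=\fd(K)$ and $p=[K]$. By the proof of Theorem \ref{class}, (i)
says that
\begin{equation} \label{maxK}
K=A\cap pB\qquad\text{and}\qquad p+\theta(p)=e.
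\end{equation}

(i) $\Leftrightarrow$ (iii) \ The ideals $K,\theta(K),A_0$ are mutually
orthogonal, and the open projection of their sum is $u^2+r_0$. So (iii)
says that the annihilator of $K+A_0$ lies in this sum, or equivalently
that it equals $\theta(K)$. Since $[A_0]=1-e$, this reads
$A\cap(e-p)B=\theta(K)$. Taking supports, we see that this is equivalent
to (\ref{maxK}).

(i) $\Rightarrow$ (ii) \ Take $C=K$ and $F=(1-e)Z$. As $[K]=p$, the ideal
$K$ is essential in $pA$, so that $pA\subset M(K)$. Likewise $A_0$ is
essential in $(1-e)A=F+F^2$. A nonzero antisymmetric ideal of this algebra
would meet $A_0$, so $F$ is unorderable. The ternary $*$-morphism
$z\mapsto(pz,(1-e)z)$ is 1-1, because $z=pz-\theta(pz)+(1-e)z$. The same
formula shows that $z\in\fc$ if and only if $pz\geq0$ and $(1-e)z=0$. If
$a\in K$, then $a-\theta(a)$ is sent to $(a,0)$.

(ii) $\Rightarrow$ (i) \ Let $\fc'\supset\fc$ be a natural $*$-cone, and
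let $(m,f)\in\fc'$. The span of $\fc'$ is a C*-ideal of $Z$
\cite[Corollary 2.2 and Lemma 4.1]{BW}. Its image in $F$ is a selfadjoint
ideal which is ternary $*$-isomorphic to a quotient C*-algebra, and so is
zero. Thus $f=0$. Since $(m,0)$ is compatible with $(a,0)$ for every
$a\in C_+$, we have $am=a|m|$ for all such $a$. Hence $m\geq0$, and
$(m,f)\in\fc$.
\end{proof}

{\bf Remarks.} 1) \ Condition (ii) is the norm closed counterpart of the
decomposition $M\oplus^\infty F$ in \cite[Corollary 5.6]{BW}.

2) \ If $r_0=0$, then (iii) is the criterion of \cite[Theorem 4.11]{BN},
that $1-u^2$ be contained in the boundary of $\frac12(u^2+u)$. If
$r_0\neq0$ then $r_0$ itself violates that criterion, for every $u$. So
the completely orderable $*$-TRO's are those with $Z_0=(0)$.

\section{Tame TRO's} \label{tame}

We now drop the involution, and return to the setting of Section
\ref{sup}.

\begin{definition}
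A TRO $J$ is {\em elementary} if its linking algebra is isomorphic to the
compact operators $\Kdb(H)$ on a nonzero Hilbert space. It has {\em
bounded rank} if there is an $n$ such that $\rank\pi(z)\leq n$ for all
$z\in J$ and all irreducible representations $\pi$ of its linking algebra.
A TRO is {\em tame} if each of its nonzero ideals contains a nonzero ideal
which is elementary or of bounded rank.
\end{definition}

For a C*-algebra, bounded rank means subhomogeneous.

We say that $b\in N$ {\em multiplies} an ideal $K$ of $L$ if $bK$ and $Kb$
lie in $L$. They then lie in $K$, since $K=K^2$. The elements multiplying
$K$ form a C*-algebra containing $P$ and $Q$. We call $b$ a {\em local
multiplier} if it multiplies an essential ideal (cf.\ \cite{FP}; note that
we take no norm closure).

\begin{lemma} \label{loc}
Let $Z$ be any TRO, and let $w\in E$ be extreme and a local multiplier.
Then $Z\cap\fc_w$ is a maximal cone, and its support tripotent is $w$.
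\end{lemma}

\begin{proof}
If $w$ multiplies the essential ideal $K$, then so does $\hat w$. By Lemma
\ref{hat}, the positive elements of $\hat wK\hat w$ have the form $\hat x$
with $x\in Z\cap\fc_w$. If $\hat wK\hat wa=0$ then $K\hat wa=0$, and so
$\hat wa=0$ because $[K]=1$. Thus $s(Z\cap\fc_w)=w$. If $S\subset Z$ is
compatible and contains $Z\cap\fc_w$, then $s(S)\geq w$. Hence $s(S)=w$,
and $S\subset\fc_w$.
\end{proof}

\begin{theorem} \label{tamecl}
If $Z$ is a tame TRO, then $w\mapsto Z\cap\fc_w$ is a bijection from the
extreme points of $\Ball(I(Z))$ which are local multipliers, onto the
maximal cones on $Z$.
\end{theorem}

\begin{proof}
Let $\fc$ be a maximal cone and $w=s(\fc)$, so that $\fc=Z\cap\fc_w$. By
Lemma \ref{loc} it is enough to show that $w$ is a local multiplier and is
extreme. The hereditary C*-subalgebra $D=L\cap\hat wN\hat w$ of $L$ has
positive cone $\{\hat x:x\in\fc\}$, and $[D]=\hat w$. For an ideal $K$ of
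$L$,
\begin{equation} \label{ann}
y\in K\ \text{ and }\ (D\cap K)y=0\quad\Longrightarrow\quad\hat wy=0.
\end{equation}
Indeed if $d\in D_+$ then $dyy^*d\in D\cap K$, so that $(y^*dy)^2=0$ and
$dy=0$.

Let $K$ be the linking algebra of a nonzero ideal $J$ which is elementary
or of bounded rank. We claim that $\hat w$ multiplies a nonzero ideal
inside $K$. If $D\cap K=(0)$, then $\hat wK=(0)$ by (\ref{ann}). If
$K=\Kdb(H)$, then $D\cap K=f\Kdb(H)f$ for a projection $f\in B(H)$. For
$k\in K$ we have $fk\in(D\cap K)K$, and (\ref{ann}) applies to $k-fk$. So
$\hat wk=fk\in K$.

In the remaining case $J$ has rank at most $n$, and $D\cap K\neq(0)$. The
positive elements of $D\cap K$ are of the form $(x+x^*)_+$ with $x\in J$,
and so have rank at most $2n$ in each irreducible representation of $K$.
Hence $D\cap K$ is subhomogeneous. It therefore has a nonzero homogeneous
ideal, and so an ideal of the form $C_0(U,M_m)$ with $U\neq\emptyset$
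\cite{Fell}. This ideal of $D$ has a nonzero positive central element $d$,
which is then central in $D$. For $a\in L$ and $b\in D$ we have
$bad\in D$, so that
$$b\,ad^2=d\,(bad)=b\,dad.$$
Since $[D]=\hat w$, this gives $\hat wad^2=\hat wdad=dad\in L$. Thus
$\hat w$ multiplies the ideal $Ld^2L\subset K$, and the claim is proved.

As $Z$ is tame, the closed span $K_1$ of all the ideals multiplied by
$\hat w$ is essential. It is multiplied by $w=2P\hat wQ$, and hence by
$f_1=P-ww^*$ and $f_2=Q-w^*w$. An element $z$ of $f_1K_1f_2$ lies in $Z$
and is orthogonal to $\fc$, so that $\pm z\in\fc^\sharp=\fc$ and $z=0$.
Therefore the ideals $K_1f_iK_1$, for $i=1,2$, are orthogonal, and their
supports $r_i$ are orthogonal central projections. From
$K_1(1-r_i)f_iK_1=(0)$ and $[K_1]=1$ we get $f_i\leq r_i$. So
$f_1Nf_2=(0)$, and $w$ is extreme.
\end{proof}

\section{Wild maximal orderings} \label{wild}

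Our aim here is the converse of Theorem \ref{tamecl}. Most of the work
takes place in a nonzero C*-algebra $C$ with the following property:
\begin{itemize}
\item[(W)] $C$ is separable, it has no nonzero projection $f$ with
$fCf=\Cdb f$, and its infinite dimensional irreducible representations
separate its points.
\end{itemize}
We use freely Kadison's transitivity theorem \cite[2.8.3]{Dix}, and the
basic facts about a hereditary C*-subalgebra $R$ of $C$ \cite{Ped}. In
particular, a pure state of $R$ extends uniquely to a state of $C$, which
is pure, and this identifies the spectrum $\hat R$ with an open subset of
$\hat C$. States are extended normally to $C''$, which acts on the space
of the universal representation.

\begin{lemma} \label{many}
If $C$ satisfies {\rm (W)}, then each nonempty open subset of $\hat C$
contains infinitely many infinite dimensional representations.
\end{lemma}

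\begin{proof}
Such representations are dense in $\hat C$. Suppose that a nonzero ideal
$I$ has only finitely many. By Glimm's theorem, a separable C*-algebra
which is not of type I has uncountably many \cite[Section 6.8]{Ped}. So
$I$ is of type I, and has a nonzero liminal ideal with Hausdorff spectrum
\cite[Section 4.4]{Dix}. This spectrum has a finite dense subset, and so
is finite. Hence $C$ has an ideal isomorphic to some $\Kdb(H)\neq(0)$,
contradicting (W).
\end{proof}

Call a hereditary C*-subalgebra $D$ of $C$ {\em large} if the essential
subspace of $\tau(D)$ is infinite dimensional, for every infinite
dimensional irreducible representation $\tau$ of $C$. Of course $C$ is
large.

\begin{lemma} \label{room}
Let $D$ be large, and let $\pi$ be an infinite dimensional irreducible
representation of $C$. Then $D$ has orthogonal hereditary C*-subalgebras
$R$ and $D_1$, such that $\pi(R)\neq(0)$ and $D_1$ is large.
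\end{lemma}

\begin{proof}
By transitivity there is a selfadjoint $b\in D$ with $\pi(b_+)$ and
$\pi(b_-)$ nonzero. Choose $x\in b_+Cb_-$ with $\pi(x)\neq0$; then
$x\in D$ and $x^2=0$. Fix $0<\eta<\Vert\pi(x)\Vert^2$. Put
$r=(x^*x-\eta)_+$, and $g=(\eta-x^*x)_+$ in the unitization. Let $R$ be
the closure of $rCr$, and let $D_1=\{d\in D:dr=rd=0\}$. Then
$\pi(R)\neq(0)$, and $D_1$ contains $xx^*$ and $gDg$. So the essential
subspace of $\tau(D_1)$ contains the range of $\tau(x)$, and also the
kernel of $\tau(x)$ within the essential subspace of $\tau(D)$. One of
these two spaces is infinite dimensional.
\end{proof}

In the next proof we choose a dense sequence of pure states on a corner
of $C$, and place an element of oscillating sign in a separate corner for
each of them. A small oscillating rotation then forces anything which
annihilates the positive part, or the negative part, of that element to
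vanish at a state close to the chosen one.

\begin{proposition} \label{key}
Suppose that $C$ satisfies {\rm (W)}. Then there are $y_+,y_-\in C_+$ with
$y_+y_-=0$, and elements $g_1,g_2,\ldots\in C_+$ of norm one, with the
following property. If $T\in C''_+$ satisfies $CTC\subset C$, and if
$Ty_+=0$ or $Ty_-=0$, then
$$\Vert g_mTg_m\Vert\leq4^{-m}\Vert T\Vert,\qquad m\geq1.$$
\end{proposition}

\begin{proof}
{\em Step 1: states and corners.} By Lemma \ref{room} there is a nonzero
hereditary C*-subalgebra $R_0$ which is orthogonal to a large one. The
pure state space of $R_0$ is second countable, and its canonical map to
$\hat R_0\subset\hat C$ is open \cite[3.4.11]{Dix}. So by Lemma
\ref{many} we can choose pure states $\varphi_1,\varphi_2,\ldots$ of $R_0$
such that every tail of the sequence is weak* dense in the pure states of
$R_0$, and such that the associated representations $\pi_k$ of $C$ are
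infinite dimensional and mutually inequivalent. Let $e_k\in R_0''$ be the
support of $\varphi_k$. This is a minimal projection of $C''$, and
$e_kae_k=\varphi_k(a)e_k$ for $a\in C''$. Using Lemma \ref{room}
repeatedly, we find hereditary C*-subalgebras $R_k$ with
$\pi_k(R_k)\neq(0)$, for $k\geq1$, such that $R_0,R_1,R_2,\ldots$ are
mutually orthogonal.

\smallskip

{\em Step 2: matrix units.} Fix $k\geq1$. Transitivity provides a positive
contraction $b\in R_0$ with $be_k=e_k$ and $be_j=0$ for $j<k$. It also
provides a contraction $c\in R_kC$ with $\varphi_k(c^*c)=1$. Let $d$ be a
strictly positive contraction in $\{a\in C:ae_k=e_ka=0\}$. Since
$\varphi_k$ is pure, the kernel projection of $d$ in $C''$ is $e_k$
\cite[3.13.6]{Ped}. Put
$$x_k=c(1-d)b,\qquad h_k=|x_k|,$$
and let $x_k=v_kh_k$ be the polar decomposition. Then $h_k\in R_0$,
$|x_k^*|\in R_k$, and $h_ke_j=0$ for $j<k$. If
$\Vert x_k\xi\Vert=\Vert\xi\Vert$, then $b\xi=\xi$ and $d\xi=0$, so that
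$e_k\xi=\xi$. Also $e_kh_k^2e_k=e_k$. Hence $\Vert h_k\Vert=1$, and $e_k$
is the spectral projection of $h_k$ at $1$.

For a bounded Borel function $F=[F_{ij}]:[0,1]\to M_2$ with $F(0)=0$, put
$$\rho_k(F)=F_{11}(h_k)+F_{12}(h_k)v_k^*+v_kF_{21}(h_k)
+v_kF_{22}(h_k)v_k^*.$$
As $v_k^*v_k\perp v_kv_k^*$, this defines a $*$-homomorphism into $C''$.
It takes continuous functions into $C$. Let $q_k=e_k+v_ke_kv_k^*$. Since
$e_j\in R_0''$, $v_je_jv_j^*\in R_j''$ and $h_ke_j=0$, we have
\begin{equation} \label{orth}
\rho_k(F)\,q_j=0\quad\text{and}\quad\rho_k(F)R_j=(0),\qquad1\leq j<k.
\end{equation}

\smallskip

{\em Step 3: rotations.} By (W) we have $e_k\notin C$. So the spectrum of
$h_k$ contains a sequence $0<t_{k,1}<t_{k,2}<\cdots$ converging to $1$.
Choose a continuous $f_k:[0,1]\to[-1,1]$, vanishing at $0$ and $1$, with
$(-1)^nf_k(t_{k,n})>0$ for all $n$. Choose $\alpha_k:[0,1]\to[0,2^{-k}]$,
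continuous on $[0,1)$ and vanishing at $0$ and $1$, such that
$\alpha_k(t_{k,n})$ is $0$ if $n\equiv0,1\pmod4$, and is $2^{-k}$
otherwise. Define
$$b_k=v_kf_k(h_k)v_k^*\in R_k,\qquad
U_k=1+\rho_k\left(\begin{bmatrix}\cos\alpha_k-1&\sin\alpha_k\\
-\sin\alpha_k&\cos\alpha_k-1\end{bmatrix}\right).$$
Then $U_k$ is a unitary in $C''$, and $\Vert U_k-1\Vert\leq2^{-k}$. Put
$W_0=1$ and $W_k=U_1\cdots U_k$, so that $\Vert W_k-W_m\Vert\leq2^{-m}$
for $k\geq m$.

Consider the closed right ideals
$I_k=\{a\in C:q_ja=0\text{ for }1\leq j\leq k\}$, with $I_0=C$. We claim
that
\begin{equation} \label{mult}
W_kI_k\subset C,\qquad k\geq0.
\end{equation}
It suffices to show that $U_kI_k\subset I_{k-1}$ for $k\geq1$. Let
$a\in I_k$, and put $l=h_k+v_kh_kv_k^*\in C$. The powers $l^n$ decrease to
$q_k$, so $a^*l^{2n}a$ decreases pointwise to $0$ on the quasi-state space
of $C$. By Dini's theorem $\Vert l^na\Vert\to0$. Now $(U_k-1)(1-l^n)$ is
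the image under $\rho_k$ of a continuous function, since the factor
$1-t^n$ removes the discontinuity at $t=1$. Hence
$(U_k-1)a=\lim_n(U_k-1)(1-l^n)a\in C$. By (\ref{orth}) we have
$q_jU_ka=q_ja=0$ for $j<k$. This proves (\ref{mult}).

Let $b_k^\pm$ be the positive and negative parts of $b_k$. Their square
roots lie in $I_k$, by (\ref{orth}) and since $f_k(1)=0$. Similarly
$h_{m+1}^{1/2}\in I_m$. So by (\ref{mult}),
$$y_\pm=\sum_{k\geq1}2^{-k}\,W_kb_k^\pm W_k^*\qquad\text{and}\qquad
g_m=W_mh_{m+1}W_m^*$$
belong to $C_+$, and $\Vert g_m\Vert=1$. By (\ref{orth}),
$W_jb_j^\pm=W_kb_j^\pm$ for $k\geq j$. As the elements $b_k^\pm$ are
mutually orthogonal, it follows that $y_+y_-=0$.

\smallskip

{\em Step 4: vanishing at the chosen states.} Let $T$ be as in the
statement. We treat the case $Ty_+=0$; for the other, replace `even' by
`odd' below. Then $TW_kb_k^+=0$ for all $k$. We claim that
\begin{equation} \label{van}
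TW_{k-1}e_k=0,\qquad k\geq1.
\end{equation}
Fix $k$ and $\alpha\in\{0,2^{-k}\}$, and put
$a=(\sin\alpha)h_k+(\cos\alpha)x_k\in I_{k-1}$. By (\ref{mult}), the
element $S=a^*W_{k-1}^*TW_{k-1}a$ lies in $C$. There are infinitely many
even $n$ with $\alpha_k(t_{k,n})=\alpha$. For each of them take a unit
vector $\xi_n$ in the universal representation with
$h_k\xi_n=t_{k,n}\xi_n$. Then
$$U_kb_k^+v_k\xi_n=f_k(t_{k,n})\,U_kv_k\xi_n
=f_k(t_{k,n})\,t_{k,n}^{-1}\,a\xi_n.$$
Hence $TW_{k-1}a\xi_n=0$, and $\langle S\xi_n,\xi_n\rangle=0$. A weak*
cluster point on $C$ of these vector states is a positive contractive
functional with value $1$ at $h_k$. It is therefore a state supported by
$e_k$, and so is $\varphi_k$. Thus $\varphi_k(S)=0$, which gives
$TW_{k-1}ae_k=0$. Comparing the two values of $\alpha$, and using
$h_ke_k=e_k$, we obtain (\ref{van}).

\smallskip

{\em Step 5: the estimate.} Fix $m$, and put $T_m=W_m^*TW_m$. For $k>m$,
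(\ref{van}) gives
\begin{equation} \label{est}
\varphi_k(T_m)=\Vert T^{1/2}(W_m-W_{k-1})e_k\Vert^2\leq4^{-m}\Vert T\Vert.
\end{equation}
The hereditary C*-subalgebra $G=R_0\cap I_m\cap I_m^*$ contains
$h=h_{m+1}$, and $GT_mG\subset C\cap G''=G$ by (\ref{mult}). Let $\varphi$
be a pure state of $G$, and so of $R_0$. Given $\eta>0$, take a positive
contraction $a\in G$ with $\varphi(a)>1-\eta$. By density there is a $k>m$
with $\varphi_k(a)>1-\eta$ and $|(\varphi-\varphi_k)(aT_ma)|<\eta$. For
$\psi=\varphi$ and for $\psi=\varphi_k$, the Cauchy--Schwarz inequality
gives $|\psi(T_m-aT_ma)|\leq2\sqrt\eta\,\Vert T\Vert$. Letting $\eta\to0$,
we deduce from (\ref{est}) that $\varphi(T_m)\leq4^{-m}\Vert T\Vert$.

Finally, choose a pure state $\psi$ of $G$ with
$\psi(hT_mh)=\Vert hT_mh\Vert$. The functional $\psi(h\cdot h)$ is a pure
state of $G$ multiplied by a scalar in $[0,1]$. Therefore
$\Vert g_mTg_m\Vert=\Vert hT_mh\Vert\leq4^{-m}\Vert T\Vert$.
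\end{proof}

\begin{theorem} \label{bad}
Let $Z$ be a separable TRO which is not tame. Then there are $y\in Z$ and
unit vectors $z_1,z_2,\ldots\in Z$, such that
$$\max(\Vert x^*z_m\Vert,\Vert z_mx^*\Vert)\leq2^{1-m}\Vert x\Vert,
\qquad m\geq1,$$
for every $x\in Z$ which is compatible with $y$. In particular,
$\Vert z_m\Vert_\fc\to0$ for every maximal cone $\fc$ containing $y$.
\end{theorem}

\begin{proof}
Let $J$ be a nonzero ideal containing no nonzero ideal which is elementary
or of bounded rank, and let $K\subset L$ be its linking algebra. For a
contraction $z\in J$, the function
$\pi\mapsto\rank\pi(z)=\sup_j{\rm Tr}\,\pi(|z|^{1/j})$ is lower
semicontinuous on $\hat K$ \cite[3.5.9]{Dix}. So the sets
$$X_n=\{\pi\in\hat K:\rank\pi(z)\leq n\text{ for all }z\in J\}$$
are closed, and by the choice of $J$ they have empty interior. Since
$\hat K$ is a second countable Baire space \cite[3.3.4 and 3.4.13]{Dix},
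it has a dense sequence $(\tau_i)$ which avoids every $X_n$. The closed
set $\{z\in J:\rank\tau_i(z)\leq n\}$ has empty interior in $J$, for
otherwise $\tau_i\in X_{2n}$. By Baire's theorem there is an $a\in J$ such
that every $\tau_i(a)$ has infinite rank.

Let $C$ be the hereditary C*-subalgebra of $K$ generated by $|a|$. The
$\tau_i$ give a separating family of infinite dimensional irreducible
representations of $C$. A nonzero projection $f\in C$ with $fCf=\Cdb f$
would generate an ideal of $K$ isomorphic to some $\Kdb(H)$. So $C$
satisfies (W). Take $y_\pm$ and $g_m$ from Proposition \ref{key}, and let
$a=v|a|$ be the polar decomposition in $L''$. Then $vC\subset Z$, and
$C''=qL''q$ where $q=v^*v$. Put
$$y=v(y_+-y_-),\qquad z_m=vg_m.$$

Suppose that $x\in Z$ is compatible with $y$, and let $c_\pm=v^*x\mp|x|$.
Since $|y|=y_++y_-$, compatibility says that $y_+c_+=y_-c_-$. Both sides
vanish, because $y_+y_-=0$. Put $T_\pm=qc_\pm c_\pm^*q\in C''_+$. Then
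$T_\pm y_\pm=0$ and $\Vert T_\pm\Vert\leq4\Vert x\Vert^2$. Also
$Cc_\pm\subset L$, so that $CT_\pm C\subset L\cap C''=C$. Proposition
\ref{key} now gives $\Vert g_mc_\pm\Vert\leq2^{1-m}\Vert x\Vert$. It
remains to note that
$$z_m^*x=\tfrac12\,g_m(c_++c_-),\qquad
\Vert z_mx^*\Vert=\Vert g_m|x|\Vert=\tfrac12\Vert g_m(c_--c_+)\Vert.$$
\end{proof}

\begin{theorem} \label{dich}
For a separable TRO $Z$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is tame.
\item[(ii)] The map $w\mapsto Z\cap\fc_w$ is a bijection from the extreme
points of $\Ball(I(Z))$ which are local multipliers, onto the maximal
cones on $Z$.
\item[(iii)] Each maximal ordering on $Z$ extends to exactly one maximal
ordering on $I(Z)$.
\item[(iv)] For each maximal cone $\fc$, the norm $\Vert\cdot\Vert_\fc$
equals the norm of $Z$.
\item[(v)] For each maximal cone $\fc$, the norm $\Vert\cdot\Vert_\fc$ is
equivalent to the norm of $Z$.
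\end{itemize}
Each condition implies the next one even if $Z$ is not separable.
\end{theorem}

\begin{proof}
A maximal cone on $E$ which contains a maximal cone $\fc$ on $Z$ must
restrict to $\fc$. So by Corollary \ref{maxE}, (iii) says that $s(\fc)$ is
extreme for every maximal cone $\fc$. Thus (i) $\Rightarrow$ (ii) is
Theorem \ref{tamecl}, (ii) $\Rightarrow$ (iii) follows from Lemma
\ref{loc}, and (iii) $\Rightarrow$ (iv) follows from Lemma \ref{norm}.
Clearly (iv) implies (v). If (i) fails, then the element $y$ of Theorem
\ref{bad} lies in a maximal cone by Proposition \ref{polar}, and so (v)
fails.
\end{proof}

We can now say when Theorem \ref{class} carries over unchanged.

\begin{theorem} \label{verb}
Let $Z$ be a separable TRO. Restriction is a bijection from the maximal
orderings on $I(Z)$ onto the maximal orderings on $Z$ if and only if every
nonzero ideal of $Z$ contains an elementary ideal.
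\end{theorem}

\begin{proof}
($\Leftarrow$) \ Let $K\cong\Kdb(H)$ be an ideal of $L$, let $r=[K]$, and
let $L_1=L+\Cdb P+\Cdb Q$. As $K$ is essential in $rL_1$, we may view
$\Kdb(H)\subset rL_1\subset B(H)$. Both $rN$ and $B(H)$ are injective and
rigid extensions of $rL_1$, so they are $*$-isomorphic by a map fixing
$K$. Hence $K$ is an ideal of $N$. By hypothesis such ideals span an
essential ideal of $L$, and so every element of $N$ is a local multiplier.
Since $Z$ is tame, Theorem \ref{tamecl} and Corollary \ref{maxE} give the
result.

($\Rightarrow$) \ Condition (iii) of Theorem \ref{dich} holds, and hence
so do (i) and (ii). Comparing (ii) with the hypothesis, we see that every
extreme $w\in E$ is a local multiplier. Suppose that some nonzero ideal
contains no elementary ideal. By (i) it contains a nonzero ideal of
bounded rank. The linking algebra of the latter is liminal, and so has a
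nonzero ideal $K$ with Hausdorff spectrum. Then $\hat K$ is metrizable,
and has no isolated points.

Let $(t_k)$ be a dense sequence in $\hat K$. For each $k$ choose disjoint
open sets $O_k,O_k'\subset\hat K$ whose closures both contain $t_k$, and
let $r_k$ be the support of the ideal with spectrum $O_k$. Put
$\zeta=\exp(i\sum_{k\geq1}3^{-k}r_k)$, a central unitary in $N$. The
digits $\epsilon_k\in\{0,1\}$ of a sum $\sum3^{-k}\epsilon_k$ are
continuous functions of the sum, so each $r_k$ lies in $C^*(\zeta)$.

Take any extreme $w$. Then $\zeta w$ is extreme too, so $w$ and $\zeta w$
both multiply some nonzero ideal $K_1\subset K$. The ideal $K_2=K_1wK_1$
is nonzero. For otherwise $[K_1]w=0$, and $Z\cap K_1$ would be orthogonal
to $w$. Now $\zeta K_2\subset L$, so $\zeta$ multiplies $K_2$, and hence
so does every $r_k$. Choose $k$ with $t_k\in\hat K_2$. The decomposition
$K_2=r_kK_2\oplus(1-r_k)K_2$ splits $\hat K_2$ into two open sets, one
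missing $O_k'$ and the other missing $O_k$. Neither can contain $t_k$,
which is a contradiction.
\end{proof}

\section{Examples}

{\bf Example.} Let $Z$ be the $*$-TRO of those $f\in C([-1,1],M_2)$ such
that $f(t)$ has zero diagonal for $t\leq0$. Let $F$ be the space of
restrictions of these functions to $[-1,0]$. The off-diagonal $2\times2$
matrices have no nonzero C*-ideal, and hence neither does $F$. So $Z$,
with its given cone, has the form in Theorem \ref{char} (ii), with
$C=C_0((0,1],M_2)$. It is not completely orderable, since $Z_0$ contains
the functions vanishing on $[0,1]$. By Corollary \ref{count} its maximal
$*$-cones correspond to the regular open subsets $U$ of $(0,1]$. The cone
for $U$ consists of the functions which are positive on $U$, negative on
$(0,1]\setminus U$, and zero on $[-1,0]$.

\medskip

{\bf Example.} Regard the following C*-algebras as TRO's without
involution. For $\Kdb(\ell^2)$ and for the Toeplitz algebra, Theorem
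\ref{verb} shows that the maximal orderings correspond to the isometries
and coisometries in $B(\ell^2)$. The algebra $C([0,1],M_n)$ is tame but
has no elementary ideal. So its maximal orderings extend uniquely to its
injective envelope, but some maximal ordering on the envelope has a
nonmaximal restriction. On the other hand $C([0,1],\Kdb(\ell^2))$ is not
tame, and neither is any simple separable nonelementary C*-algebra, such
as the CAR algebra. Each of these has a maximal cone $\fc$ and unit
vectors $z_m$ with $\Vert z_m\Vert_\fc\to0$. By contrast, Corollary
\ref{count} shows that a simple C*-algebra has just two maximal
$*$-orderings.

\medskip

{\bf Remark.} Separability cannot be dropped from Theorems \ref{dich} and
\ref{verb}. The hyperfinite II$_1$ factor is its own injective envelope,
so that restriction is trivially a bijection, but it is not tame. We do
not know a structural description of the nonseparable TRO's satisfying
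condition (iii) of Theorem \ref{dich}. The results of Sections \ref{sup},
\ref{star} and \ref{tame} need no countability assumption.

\end{document}
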